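# Moment maps, morphisms and modules of star-products: universality, undecidability and obstructions of infinite order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study three problems of symplectic deformation quantization: lifting a moment map to a quantum moment map, deforming a Poisson map into a morphism of star-products, and deforming the functions on a coisotropic submanifold into a module. We show that each of them contains the solvability problem for all linear partial differential equations with rational polynomial coefficients. From such a system, which may depend on a formal parameter $\lambda$, we construct a polynomial moment map on a symplectic vector space, a Poisson map between symplectic manifolds, and a closed coisotropic submanifold. Each is quantizable if and only if the system is solvable, and is quantizable modulo $\nu^{2N+2}$ if and only if the system is solvable modulo $\lambda^N$. It follows that the three problems are algorithmically undecidable, already in a fixed dimension. It also follows that obstruction theory is incomplete: there is a closed coisotropic submanifold of a standard symplectic vector space which can be quantized to every finite order, but cannot be quantized.

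**Contents.** Introduction. 1. Preliminary definitions. 2. First results. 3. Linear systems and moment maps. 4. Universality of the three problems. 5. Examples. 6. Open problems.

## Introduction

Star-products were introduced in [BFFLS]. They exist on every Poisson manifold [Kon], and on a symplectic manifold they are classified by a series of de Rham classes [Del], [GR]. No comparable answer has been found for the maps between the deformed algebras, or for their modules. Bordemann [Bor] organized this subject around the following questions.

* Which **moment maps** lift to quantum moment maps in the sense of [Xu]?
* Which **Poisson maps** are classical limits of morphisms of star-products?
* Which **coisotropic submanifolds** carry a representation of a star-product?

Several sufficient conditions are known. A moment map lifts if the action preserves a connection [Fed]. Subject to conditions on the Deligne class, a coisotropic submanifold is quantizable if it is Lagrangian, if it has a smooth reduced space, or if its Atiyah–Molino class vanishes [Bor, §§3, 5]. Bordemann also computed the exact obstructions up to order three [Bor, §4.5].

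Obstruction theories have since been developed for coisotropic submanifolds of Poisson manifolds [CF], for commuting functions [GvS], [ST], and for algebraic vector bundles [BH]. For line bundles on Lagrangian subvarieties there is a complete criterion [BGKP]. On the negative side, Willwacher [Wil] showed that evaluation at a zero of a Poisson structure need not be quantizable.

These results leave room for the hope that, at least on symplectic manifolds, quantizability is governed by a manageable list of characteristic classes. We prove that it is not.

Consider a system of linear differential equations $LU=h$ on $\mathbb R^k$, with coefficients and right-hand side in $\mathbb Q[z_1,\dots,z_k,\lambda]$. We attach to it a rational nilpotent Lie algebra and a polynomial moment map $H$. These determine a Poisson map $\phi_H$ between symplectic manifolds and a coisotropic submanifold $C_H$. Our main result, Theorem 4.3, is

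$$
LU=h\ \text{ is solvable in } C^\infty(\mathbb R^k)[[\lambda]]
\iff H \text{ is quantizable}
\iff \phi_H \text{ is quantizable}
\iff C_H \text{ is quantizable},
$$

together with the same equivalence at each finite order. All star-products and all smooth quantum corrections are allowed. There are three consequences.

1. The first obstruction can occur at arbitrarily high order, in a fixed dimension (Corollary 5.2).
2. No algorithm decides any of the three problems (Theorem 5.3).
3. In each of the three problems, quantizability to every finite order does not imply quantizability (Theorem 5.4).

The paper is arranged as follows.

Section 1 fixes the definitions. Section 2 relates the three problems to one another and to a Maurer–Cartan equation.

Section 3 contains the main construction. It is easy to make a given differential equation appear as an obstruction to one particular ansatz. The difficulty is to prevent arbitrary quantum corrections from changing the equation. We achieve this by putting the coordinates, and even their multiplication table, into the Lie algebra. The parameter $\lambda$ is represented by a central element which vanishes classically. A finite-dimensional form of Groenewold's identity [Gro] forces its quantum value to be $\nu^2$ times a unit.

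Section 4 passes from Lie algebras to nilmanifolds and proves the main theorem. Section 5 draws the consequences.

Three further ideas are borrowed. The reduction of a Maurer–Cartan equation to a quasi-isomorphic subcomplex is that of Goldman and Millson [GM]. The encoding of Diophantine equations by Euler operators appears in the work of Denef and Lipshitz [DL]. The form of the main theorem is modelled on universality theorems for moduli spaces, such as [Vak].

**Notation.** $\mathbb K$ is $\mathbb R$ or $\mathbb C$, and functions take values in $\mathbb K$. In a congruence modulo $\nu^n$ or $\lambda^N$ the exponent may be $\infty$, in which case the congruence is an equality. We write $C^\infty(Z)((T))$ for the formal Laurent series in a central variable $T$ with coefficients in $C^\infty(Z)$.

## 1. Preliminary definitions

### 1.1 Star-products

Star-products are bidifferential and satisfy $f*g-g*f=2\nu\{f,g\}+O(\nu^2)$. Put

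$$\{f,g\}_*=\frac1{2\nu}(f*g-g*f).$$

This is a Lie bracket, and a derivation of $*$ in each argument. It is well defined modulo any power of $\nu$. We say that $f$ and $g$ *commute* if this bracket vanishes.

On a symplectic vector space we use the Moyal product, to which every star-product is equivalent. If $f$ has degree at most two, then $\{f,\cdot\}_*=\{f,\cdot\}$. If $\{q,p\}=1$ and $a(q)$ is a polynomial of degree at most three, then

$$\{a,g\}_*=a'\,\partial_pg+\tfrac{\nu^2}{6}\,a'''\,\partial_p^3g. \tag{1.1}$$

For a vector field $\xi$ on a manifold $B$, let $\mu_\xi$ be the fibrewise linear function on $T^*B$ such that $\{\mu_\xi,f\}=\xi f$ for $f\in C^\infty(B)$. Suppose that $B$ is a vector space, $Z$ is a symplectic vector space, and $f,g$ are functions on $B\times Z$. Then on $T^*B\times Z$

$$\{\mu_\xi+f,\ \mu_\eta+g\}_*=\mu_{[\xi,\eta]}+\xi g-\eta f+\{f,g\}_*. \tag{1.2}$$

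We use three known facts about a cotangent bundle $T^*X$; see [BNW], [BNPW] and [Bor, §§1.7, 2.2, 3.3].

**(S1)** For each series $\Omega\in\nu\,\Omega^2(X)[[\nu]]$ of closed forms there is a star-product $*_\Omega$, of Deligne class $[\Omega]/2\nu$, such that for $f,g\in C^\infty(X)$

$$f*g=fg,\qquad f*\mu_\xi=f\mu_\xi,\qquad \{\mu_\xi,f\}_*=\xi f,\qquad \{\mu_\xi,\mu_\eta\}_*=\mu_{[\xi,\eta]}-\Omega(\xi,\eta).$$

**(S2)** The product $*_0$ has a differential representation on the zero section. This representation identifies the functions polynomial in $\nu$ and in the momenta with the $\mathbb K[\nu]$-algebra of operators generated by $C^\infty(X)$ and the $2\nu\xi$.

**(S3)** If $Z$ is a symplectic vector space, every star-product on $T^*X\times Z$ is equivalent to the tensor product of some $*_\Omega$ with the Moyal product. The equivalence class depends only on $[\Omega]$.

### 1.2 The three quantization problems

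A *moment map* on a symplectic vector space $Z$ is a Lie algebra homomorphism $J:\mathfrak g\to C^\infty(Z)$.

**Definition 1.1.** Let $1\le n\le\infty$.

1. A *quantization of $J$ modulo $\nu^n$* is a linear map $x\mapsto\hat x\in C^\infty(Z)[[\nu]]$ such that $\hat x\equiv J(x)$ modulo $\nu$ and $\{\hat x,\hat y\}_*\equiv\widehat{[x,y]}$ modulo $\nu^n$. If we allow $\hat x\in C^\infty(Z)((T))[[\nu]]$, we speak of a *Laurent quantization*.
2. A Poisson map $\phi:M\to M'$ is *quantizable modulo $\nu^n$* if, for some star-products on $M$ and $M'$, there is a series $\Phi=\phi^*+\nu\Phi_1+\cdots$ of differential operators along $\phi$ which is multiplicative modulo $\nu^n$.
3. A closed coisotropic submanifold $C\subset M$ is *quantizable modulo $\nu^n$* if, for some star-product on $M$, there is a series of bidifferential operators $\rho(f)\psi=f|_C\,\psi+O(\nu)$, with $\psi\in C^\infty(C)$, such that $\rho(f*g)\equiv\rho(f)\rho(g)$ modulo $\nu^n$.

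For $n=\infty$ we simply say *quantizable*. These are the problems of [Bor, §§2.1, 2.2].

### 1.3 Suspension over a nilmanifold

Let $\mathfrak k$ be a nilpotent Lie algebra with basis $x_0,\dots,x_d$ and rational structure constants $c_{ij}^l$. Its simply connected group $K$ has a cocompact lattice $\Gamma$ [Mal]. The $x_i$ define a frame of the nilmanifold $X=\Gamma\backslash K$. We write $\theta^i$ for the dual forms and put $\mu_i=\mu_{x_i}$. By Nomizu's theorem [Nom], the inclusion $\bigwedge\mathfrak k^*\subset\Omega(X)$ is a quasi-isomorphism.

Let $H:\mathfrak k\to C^\infty(Z)$ be a real moment map, and put $H_i=H(x_i)$ and $M=T^*X\times Z$. The map

$$\phi_H:M\to T^*X,\qquad \phi_H^*f=f\quad (f\in C^\infty(X)),\qquad \phi_H^*\mu_i=\mu_i+H_i,$$

is a Poisson submersion. The inverse image of the zero section,

$$C_H=\{\mu_i+H_i=0\ \text{ for all } i\}\cong X\times Z,$$

is a closed coisotropic submanifold. When $H$ is polynomial with rational coefficients, the formulas for both objects involve only finitely many rational numbers.

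### 1.4 Linear systems

A *linear system* is an equation $LU=h$ on $\mathbb R^k$. Here $L$ is a rectangular matrix of differential operators with coefficients in $\mathbb Q[z,\lambda]$, and $h$ is a column with entries in $\mathbb Q[z,\lambda]$. The system is *solvable modulo $\lambda^N$* if some column $U$ with entries in $C^\infty(\mathbb R^k)[[\lambda]]$ satisfies $LU\equiv h$ modulo $\lambda^N$.

## 2. First results

### 2.1 Straightening linear functions

**Lemma 2.1.** *Let $f_1,\dots,f_l$ be independent linear functions on a symplectic vector space $Z$. Let $\hat f_i\in C^\infty(Z)((T))[[\nu]]$ satisfy $\hat f_i\equiv f_i$ modulo $\nu$ and $\{\hat f_i,\hat f_j\}_*\equiv\{f_i,f_j\}$ modulo $\nu^n$. Then an automorphism of the Moyal algebra, equal to the identity modulo $\nu$, takes each $\hat f_i$ to $f_i$ modulo $\nu^n$. The same holds with smooth parameters.*

*Proof.* Suppose $\hat f_i=f_i+\nu^rg_i+\cdots$ with $1\le r<n$. The relations at order $r$ say that $\{f_i,g_j\}=\{f_j,g_i\}$. The operators $\{f_i,\cdot\}$ are independent constant vector fields, so the Poincaré lemma gives $\sigma$ with $g_i=\{f_i,\sigma\}$. The automorphism $\exp(\nu^r\{\sigma,\cdot\}_*)$ removes the $g_i$. Iterate; the product of these automorphisms converges $\nu$-adically. ∎

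### 2.2 From moment maps to morphisms and modules

We keep the notation of §1.3 and put $\mathcal P=C^\infty(X)[\mu_0,\dots,\mu_d]$.

**Lemma 2.2.** *Let $\phi:M\to T^*X$ be smooth, and let $\Phi=\phi^*+\sum_{1\le r<n}\nu^r\Phi_r$ with $\Phi_r:\mathcal P\to C^\infty(M)$ linear. Suppose that $\Phi$ is multiplicative modulo $\nu^n$, for $*_0$ and some star-product on $M$. Then the $\Phi_r$ extend to differential operators along $\phi$, and the extension is multiplicative modulo $\nu^n$.*

*Proof.* Assume that $\Phi_1,\dots,\Phi_{r-1}$ are differential. Multiplicativity at order $r$ shows that

$$\Phi_r(fg)-(\phi^*f)\,\Phi_rg-(\Phi_rf)\,\phi^*g$$

is bidifferential along $\phi$, say of order at most $s$ in each argument.

Fix $m\in M$, and let $\mathfrak m\subset\mathcal P$ be the ideal of the point $\phi(m)$. For $f,g\in\mathfrak m^{s+1}$ we get $\Phi_r(fg)(m)=0$. By Hadamard's lemma, $\mathcal P/\mathfrak m^{2s+2}$ is the space of $(2s+1)$-jets at $\phi(m)$. So $\Phi_r(f)(m)$ is a linear function of this jet of $f$. Its coefficients are smooth in $m$, as one sees by evaluating on functions whose jets form a local frame.

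Finally, multiplicativity is now a bidifferential identity at each order. It extends from $\mathcal P$ to all smooth functions because $\mathcal P$ realizes all finite jets. ∎

*Remark.* The same proof, with all smooth functions in place of $\mathcal P$, shows that every morphism of star-products is differential. This answers the first question of [Bor, §7].

**Proposition 2.3.** *If $H$ is quantizable modulo $\nu^n$, so are $\phi_H$ and $C_H$.*

*Proof.* Give $M$ the tensor product of $*_0$ and the Moyal product. By (S2) and the Poincaré–Birkhoff–Witt theorem, $(\mathcal P[\nu],*_0)$ is generated by the algebra $C^\infty(X)$ and the $\mu_i$, subject to the commutation relations of (S1). The elements $f$ and $\mu_i+\hat H_i$ satisfy these relations modulo $\nu^n$. They therefore define a homomorphism, and Lemma 2.2 extends it to a quantization of $\phi_H$.

Let $Z^-$ be $Z$ with the opposite product. Then $-\hat H$ is a quantum moment map on $Z^-$, and the first part gives a morphism $\Phi^-$ with $\Phi^-(\mu_i)=\mu_i-\hat H_i$. The morphism $\Phi^-\otimes\mathrm{id}$ maps the algebra of $T^*X\times Z$ to that of $T^*X\times Z^-\times Z$. The latter acts differentially on $C^\infty(X\times Z)[[\nu]]$: the first factor by (S2), and the other two by right and left multiplication. The composite representation reduces modulo $\nu$ to restriction to $C_H$. ∎

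### 2.3 From morphisms and modules to flat connections

**Proposition 2.4.** *Suppose that $\phi_H$ or $C_H$ is quantizable modulo $\nu^{n+1}$. Then there are $A_i\in C^\infty(X\times Z)[[\nu]]$ and constants $\gamma_{ij}\in\nu\mathbb K[[\nu]]$ such that $A_i\equiv H_i$ modulo $\nu$ and*

$$x_iA_j-x_jA_i+\{A_i,A_j\}_*-\sum_l c_{ij}^lA_l\equiv\gamma_{ij}\pmod{\nu^n}. \tag{2.1}$$

*Proof.* By (S3) and Nomizu's theorem, we may assume that $M$ carries the tensor product of $*_\Omega$ and the Moyal product, with $\Omega$ invariant. Then $\mathcal S=C^\infty(X\times Z)[[\nu]]$ is a subalgebra. For any $A_i\in\mathcal S$, the element

$$R_{ij}=\{\mu_i+A_i,\ \mu_j+A_j\}_*-\sum_lc_{ij}^l(\mu_l+A_l)$$

equals the left side of (2.1) minus the constant $\Omega(x_i,x_j)$. In particular $R_{ij}\in\mathcal S$.

*The case of $C_H$.* The map $s\mapsto\rho(s)1$ from $\mathcal S$ to $C^\infty(C_H)[[\nu]]$ is the identity modulo $\nu$, hence bijective. So there are $A_i\in\mathcal S$ with $\rho(\mu_i+A_i)1=0$, and $A_i\equiv H_i$ modulo $\nu$. Then $\rho(2\nu R_{ij})1\equiv0$ modulo $\nu^{n+1}$. Hence $R_{ij}\equiv0$ modulo $\nu^n$.

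*The case of $\phi_H$.* We may assume that the target carries $*_{\Omega'}$, with $\Omega'$ invariant. We first arrange that $\Phi f\equiv f$ modulo $\nu^n$ for all $f\in C^\infty(X)$.

Suppose $\Phi f=f+\nu^r\Phi_rf+\cdots$ with $1\le r<n$. Multiplicativity shows that $\Phi_r$ is a derivation on $C^\infty(X)$, so $\Phi_rf=\sum_ia_i\,x_if$ with $a_i\in C^\infty(M)$. Since $\{\Phi f,\Phi g\}_*\equiv0$ modulo $\nu^n$, the matrix $\partial a_i/\partial\mu_j$ is symmetric. Hence $a_i=\partial\sigma/\partial\mu_i$ for some $\sigma$, that is, $\Phi_rf=\{\sigma,f\}$. Composing $\Phi$ with $\exp(-\nu^r\{\sigma,\cdot\}_*)$ removes this term, and we iterate.

Now $\Phi(\mu_i)-\mu_i$ commutes with $C^\infty(X)$ modulo $\nu^n$. Order by order, this forces it to be independent of the momenta. So it is congruent to some $A_i\in\mathcal S$. Multiplicativity gives $R_{ij}\equiv-\Omega'(x_i,x_j)$. ∎

## 3. Linear systems and moment maps

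Fix a linear system $LU=h$. In this section we prove the following.

**Theorem 3.1.** *One can construct a finite-dimensional rational Lie algebra $\mathfrak g$, graded by positive integers, and a rational polynomial moment map $J$ of $\mathfrak g$ on a symplectic vector space, such that for $0\le N\le\infty$:*

1. *If the system is solvable modulo $\lambda^N$, then $J$ has a quantization modulo $\nu^{2N+2}$.*
2. *If $J$ has a Laurent quantization modulo $\nu^{2N+1}$, then the system is solvable modulo $\lambda^N$.*

### 3.1 A normal form

After introducing derivatives as new unknowns, we may assume that $L$ has order one:

$$L_{\beta j}=L^0_{\beta j}+\sum_{l=1}^kL^l_{\beta j}\,\partial_l .$$

Introduce two more variables $z_0$ and $w$, and write $\Lambda$ in place of $\lambda$. Consider the following system for functions $C_*$ and $C_{jl}$ of $(z_0,\dots,z_k,w)$, where $0\le l,l'\le k$:

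$$
\begin{gathered}
\partial_lC_*=0,\qquad \partial_lC_{jl'}=\partial_{l'}C_{jl},\\
\sum_j\Big(z_0L^0_{\beta j}\,\partial_wC_{j0}+\sum_{l\ge1}L^l_{\beta j}\,\partial_wC_{jl}\Big)=\Lambda z_0h_\beta\,\partial_wC_* .
\end{gathered}
\tag{3.1}
$$

Let $C^{\rm cl}$ be the family $C_*=w$, $C_{jl}=0$.

**Lemma 3.2.**

1. *If $LU=h$ is solvable modulo $\lambda^N$, then (3.1) with $\Lambda=\nu^2$ has a solution modulo $\nu^{2N+2}$ which reduces to $C^{\rm cl}$ modulo $\nu$.*
2. *Let $\Lambda_0\in\nu^2+\nu^3\mathbb K((T))[[\nu]]$. Suppose that (3.1) with $\Lambda=\Lambda_0$ has a solution modulo $\nu^{2N+1}$ in $C^\infty(\mathbb R^{k+2})((T))[[\nu]]$ which reduces to $C^{\rm cl}$ modulo $\nu$. Then $LU=h$ is solvable modulo $\lambda^N$.*

*Proof.* 1. Take $C_*=w$ and $C_{jl}=\nu^2w\,\partial_l(z_0U_j)$, with $\lambda=\nu^2$.

2. Let $c$ and $U'_j$ be the restrictions of $\partial_wC_*$ and $\partial_wC_{j0}$ to $z_0=w=0$. Then $c$ is a constant, and $c\equiv1$, $U'\equiv0$ modulo $\nu$. Apply $\partial_0$ to the last equation of (3.1), use $\partial_0C_{jl}=\partial_lC_{j0}$, and restrict to $z_0=w=0$. This gives

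$$L\,(c^{-1}U')\equiv\Lambda_0h\pmod{\nu^{2N+1}},$$

where $L$ and $h$ are evaluated at $\lambda=\Lambda_0$.

Write $\Lambda_0=\nu'^2$ with $\nu'=\nu+O(\nu^2)$, and expand $c^{-1}U'$ in powers of $\nu'$ and $T$. Keep only the terms that are even in $\nu'$ and of degree zero in $T$. This operation commutes with $L$ and fixes the right-hand side. The result has no constant term in $\nu'$, so it has the form $\nu'^2U(\nu'^2)$. Then $\lambda LU\equiv\lambda h$ modulo $\lambda^{N+1}$. ∎

From now on $j$ runs through all the components of $C$. Let $(V_i)$ be a list of vector fields consisting of $\partial_0,\dots,\partial_k$, of $\partial_w$, and of the multiples of $\partial_w$ that occur in (3.1). Then (3.1) reads

$$\sum_{i,j}\varrho^{ij}\,V_iC_j=0\qquad\text{for all }\varrho\in\mathcal R, \tag{3.2}$$

where $\mathcal R$ is a space of constant rational matrices. Equivalently, the matrix $(V_iC_j)$ takes values in the orthogonal complement $\mathcal R^\perp$. Choose a rational basis $(r_\alpha)$ of $\mathcal R^\perp$.

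### 3.2 The Lie algebra of the system

Let $B$ be the vector space with coordinates $b=(z_0,\dots,z_k,w,u_i,t_j,s_\alpha)$. The derivations

$$\xi=\sum_iu_iV_i,\qquad \eta=\sum_{\alpha,i,j}r_\alpha^{ij}\,u_it_j\,\frac{\partial}{\partial s_\alpha}$$

of $\mathbb Q[b,\Lambda]$ commute.

Give $z,u,t,\Lambda$ degree one. Choose $\delta\ge2$ at least as large as the degrees of all coefficients of $\xi$, and give $w$ and the $s_\alpha$ degree $\delta$. Let $\mathcal F_1$ and $\mathcal F_2$ be the spaces of polynomials of degree at most $\delta$ and $2\delta$. They are finite-dimensional and stable under $\xi$ and $\eta$. The space $\mathcal F_1$ contains $1$, all the variables, and all the coefficients of $\xi$ and $\eta$.

Define

$$\mathfrak g_1=\langle F,G\rangle\oplus\mathcal F_1Q\oplus\mathcal F_1P\oplus\mathcal F_2 .$$

Here $[fQ,f'P]=ff'$, and $F$ and $G$ act on the last three summands through $\xi$ and $\eta$. All other brackets vanish, including $[F,G]$. The elements $1$ and $\Lambda$ of $\mathcal F_2$ are central.

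Give $F$ and $G$ weight one. If $f$ is homogeneous of degree $e$ in the variables $u$, give $fQ$ and $fP$ weight $e+1$, and give $f$ weight $e+2$. This is a positive grading of $\mathfrak g_1$, in which $\Lambda$ has weight two.

Let $Z_1=T^*B\times\mathbb R^2$, where $\mathbb R^2$ has coordinates $Q,P$ with $\{Q,P\}=1$. Let $C$ be as in Lemma 3.2(1), and set $\Lambda=\nu^2$ everywhere. Write the orthogonal projection of $(V_iC_j)$ onto $\mathcal R^\perp$ as $\sum_\alpha k_\alpha r_\alpha$, where the $k_\alpha$ are functions of $(z,w)$. Put

$$
\hat F=\mu_\xi+\sum_\alpha s_\alpha k_\alpha,\qquad
\hat G=\mu_\eta+\sum_jt_jC_j,\qquad
\hat f=f(b,\nu^2),\qquad \widehat{fQ}=\hat fQ,\qquad \widehat{fP}=\hat fP. \tag{3.3}
$$

By (1.2),

$$\{\hat F,\hat G\}_*=\sum_{i,j}u_it_j\Big(V_iC_j-\sum_\alpha k_\alpha r_\alpha^{ij}\Big)\equiv0\pmod{\nu^{2N+2}}.$$

The other relations of $\mathfrak g_1$ hold exactly.

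The value of (3.3) at $\nu=0$ depends only on $C^{\rm cl}$. Taking $N=0$, we see that it is a rational polynomial moment map $J_1$, whether or not the system is solvable. Note that $J_1(\Lambda)=0$.

### 3.3 A Lie algebra which forces $\hat\Lambda\ne0$

The map $J_1$ can always be quantized with $\hat\Lambda=0$. We now add relations which exclude this.

Let $\mathfrak n$ be the Lie algebra of functions on the $(q,p)$-plane spanned by

$$a_0=1,\qquad a_1=q,\qquad a_2=q^2/2,\qquad a_3=q^3/3,\qquad p .$$

On $\mathfrak n$ the Poisson and Moyal brackets agree. Writing $\varepsilon$ for $\nu^2$ in (1.1), we obtain a representation $m\mapsto a\cdot m$ of $\mathfrak n$ on $\mathbb R[q,p,\varepsilon]$. The five generators act by

$$0,\qquad \partial_p,\qquad q\,\partial_p,\qquad q^2\partial_p+\tfrac{\varepsilon}{3}\,\partial_p^3,\qquad -\partial_q .$$

Give $q,p,\varepsilon$ the degrees $1,3,8$, and give the five generators the weights $4,3,2,1,1$. Each generator lowers degrees by its weight. So the space $E$ of polynomials of degree at most $10$ is a finite-dimensional $\mathfrak n$-module. In $E$ we have a form of Groenewold's identity:

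$$a_3\cdot p^3-a_2\cdot(qp^3)=2\varepsilon. \tag{3.4}$$

Let $\zeta_a$ be the linear vector field $m\mapsto-a\cdot m$ on $E$. Define

$$\mathfrak g_2=\mathfrak n\oplus E^*\oplus\langle R,S,I,\Lambda\rangle .$$

Its nonzero brackets are those of $\mathfrak n$ and

$$[a,\ell]=\zeta_a\ell,\qquad [R,\ell]=\ell(\varepsilon)\,I,\qquad [R,S]=\Lambda\qquad(a\in\mathfrak n,\ \ell\in E^*).$$

The Jacobi identity holds because $a\cdot\varepsilon=0$.

We extend the grading of $\mathfrak n$ to $\mathfrak g_2$. The form dual to a monomial of degree $e$ has weight $e+1$, and $R,S,I,\Lambda$ have weights $1,1,10,2$.

On $Z_2=T^*E\times\mathbb R^2$ put

$$\hat a=\mu_{\zeta_a}+a,\quad \hat\ell=\ell,\quad \hat R=\mu_\varepsilon,\quad \hat S(m,q,p)=m(q,p,\nu^2),\quad \hat I=1,\quad \hat\Lambda=\nu^2, \tag{3.5}$$

where $\varepsilon\in E$ is regarded as a constant vector field. By (1.2), all relations of $\mathfrak g_2$ hold exactly. Let $J_2$ be the value of (3.5) at $\nu=0$.

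Finally, let $\mathfrak g$ be the quotient of $\mathfrak g_1\oplus\mathfrak g_2$ which identifies the two central elements $\Lambda$. It is positively graded. Let $J$ be the moment map on $Z_1\times Z_2$ given by $J_1$ and $J_2$. Formulas (3.3) and (3.5) prove the first assertion of Theorem 3.1.

### 3.4 Every quantization solves the system

We now prove the second assertion. Let $x\mapsto\hat x$ be any Laurent quantization of $J$ modulo $\nu^{2N+1}$. All equalities below are modulo $\nu^{2N+1}$.

**Step 1: coordinates.** Let $\chi=\hat1$ be the image of the central element $1\in\mathcal F_2$. It is congruent to $1$ modulo $\nu$, hence invertible. The elements

$$\chi^{-1}*\hat b,\qquad \chi^{-1}*\hat Q,\qquad \hat P,\qquad \hat\ell$$

have the same brackets as the linear functions $b,Q,P,\ell$. By Lemma 2.1 we may assume that they are equal to these functions.

**Step 2: the value of $\hat\Lambda$.** The image of $\mathfrak g_2$ commutes with $b,Q,P$, and its brackets with the coordinates $\ell$ are prescribed. Hence $\hat S$ and $\hat I$ are functions on $B\times E\times\mathbb R^2_{q,p}$, and

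$$\hat a=\mu_{\zeta_a}+\tilde a,\qquad \hat I^{-1}*\hat R=\mu_\varepsilon+\tilde R,$$

with $\tilde a$ and $\tilde R$ functions on the same space. A superscript $\circ$ will denote restriction to the origin of $E$. We abbreviate $\tilde a^\circ$ to $a^\circ$.

Since $\zeta_a$ vanishes at the origin, $a\mapsto a^\circ$ is a homomorphism for the Moyal bracket in $(q,p)$, with $b$ as a parameter. Put $\kappa=a_0^\circ$. Apply Lemma 2.1 with parameter $b$ to the pair $\kappa^{-1}*a_1^\circ$, $p^\circ$. This does not disturb Step 1, so we may assume that the pair equals $q,p$.

Then $\kappa$ depends on $b$ only. The relations of $\mathfrak n$ give

$$a_1^\circ=\kappa q,\qquad a_2^\circ=\kappa q^2/2+c,\qquad a_3^\circ=\kappa q^3/3+2cq+c',$$

where $c$ and $c'$ also depend on $b$ only.

Now consider the relation

$$\zeta_a\hat S+\{\tilde a,\hat S\}_*=0.$$

At the origin of $E$ it shows that $\hat S^\circ$ is independent of $q$ and $p$. Let $\Psi(m)$ be the derivative of $\hat S$ at the origin in the direction $m\in E$. Differentiate the relation once. The term containing the derivative of $\tilde a$ is a bracket with $\hat S^\circ$, so it vanishes. We obtain

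$$\Psi(a\cdot m)=\{a^\circ,\Psi(m)\}_* .$$

In particular $\Psi(1)$ and $\Psi(\varepsilon)$ are independent of $q$ and $p$, and

$$\partial_p^3\Psi(p^3)=6\kappa^{-3}\Psi(1).$$

The classical limit gives $\Psi(1)\equiv1$ modulo $\nu$.

Apply $\Psi$ to (3.4), use (1.1), and set $q=0$:

$$2\Psi(\varepsilon)=2\nu^2\kappa^{-2}\Psi(1)+2c\,\partial_p\Psi(p^3)\big|_{q=0}.$$

Differentiating twice in $p$ gives $c\,\kappa^{-3}\Psi(1)=0$. So $c=0$ and $\Psi(\varepsilon)=\nu^2\kappa^{-2}\Psi(1)$.

The relation $[R,S]=\Lambda$ reads $\hat I^{-1}*\hat\Lambda=\partial_\varepsilon\hat S+\{\tilde R,\hat S\}_*$. The last term vanishes at the origin of $E$. Therefore

$$\hat\Lambda^\circ=\hat I^\circ*\Psi(\varepsilon)=\nu^2\,(1+O(\nu)). \tag{3.6}$$

**Step 3: restriction to $Z_1$.** Let $x\in\mathfrak g_1$. The element $\hat x$ commutes with every $\ell$, so it does not involve the momenta of $E$. On such elements, restriction to the origin of $E$ is multiplicative. From $\{\hat a,\hat x\}_*=0$ we get $\{a^\circ,\hat x^\circ\}_*=0$. Thus $\hat x^\circ$ commutes with $\kappa$, $\kappa q$ and $p$, and so it is independent of $q$ and $p$.

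Hence $x\mapsto\hat x^\circ$ is a Laurent quantization of $J_1$ on $Z_1$ which satisfies (3.6). We now work with it and drop the superscript.

**Step 4: multiplication is not deformed.** For $f\in\mathcal F_2$, the element $\hat f$ commutes with $b,Q,P$, so it is a function of $b$. This applies in particular to $\chi$. For $f\in\mathcal F_1$, the brackets with $b$, with $\hat Q=\chi Q$ and with $\hat P=P$ show that

$$\widehat{fQ}=\hat f\,Q+(\text{a function of }b),\qquad \widehat{fP}=\chi^{-1}\hat f\,P+(\text{a function of }b).$$

The relation $[fQ,f'P]=ff'$ then gives $\widehat{ff'}=\chi^{-1}\hat f\hat f'$. Thus $f\mapsto\chi^{-1}\hat f$ is multiplicative. Put $\Lambda'=\chi^{-1}\hat\Lambda$, a function of $b$. By induction on monomials,

$$\chi^{-1}\hat f=f(b,\Lambda')\qquad(f\in\mathcal F_1).$$

**Step 5: the equation.** Let $\xi'$ and $V_i'$ be obtained from $\xi$ and $V_i$ by substituting $\Lambda'$ for $\Lambda$. By Step 4, $\{\hat F,b\}_*=\xi'b$ and $\{\hat G,b\}_*=\eta b$. Also $\hat F$ and $\hat G$ commute with $Q$ and $P$. Therefore

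$$\hat F=\mu_{\xi'}+f,\qquad \hat G=\mu_\eta+g,$$

with $f$ and $g$ functions of $b$. By (1.2), the relations $[F,\Lambda]=0$ and $[F,G]=0$ imply

$$\xi'\Lambda'=0,\qquad \xi'g=\eta f. \tag{3.7}$$

Let $\Lambda_0$, $g_0$ and $C_j$ be the restrictions of $\Lambda'$, $g$ and $\partial g/\partial t_j$ to $u=t=s=0$. Then $C\equiv C^{\rm cl}$ modulo $\nu$.

Differentiate (3.7) with respect to $u_i$ and restrict to $u=t=s=0$. The list $(V_i)$ contains all coordinate vector fields of the $(z,w)$-space, and $\eta f$ vanishes for $t=0$. It follows that $\Lambda_0$ and $g_0$ are constants. By (3.6), $\Lambda_0=\nu^2(1+O(\nu))$.

Finally, apply $\partial^2/\partial u_i\partial t_j$ to the second equation of (3.7) and restrict. The term in which $\partial/\partial t_j$ falls on the coefficients of $V_i'$ vanishes, because $g_0$ is constant. We obtain

$$V_i\big|_{\Lambda=\Lambda_0}\,C_j=\sum_\alpha r_\alpha^{ij}\,\frac{\partial f}{\partial s_\alpha}\Big|_{u=t=s=0}.$$

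The right-hand side lies in $\mathcal R^\perp$. So $C$ solves (3.2) with $\Lambda=\Lambda_0$, and Lemma 3.2(2) completes the proof of Theorem 3.1. ∎

## 4. Universality of the three problems

Equation (2.1) is weaker than the equation of a quantum moment map in two ways. The constants $\gamma_{ij}$ may be nonzero, and the $A_i$ may vary along $X$. We remove these freedoms in turn. Let $J:\mathfrak g\to C^\infty(Z_0)$ be the moment map of Theorem 3.1, with $Z_0=Z_1\times Z_2$, and write $\mathfrak g^{(w)}$ for the part of weight $w$.

### 4.1 Removing central extensions

Let $Z^\sharp=Z_0\times\mathbb R^2$, with new coordinates $e,D$ satisfying $\{D,e\}=1$. Put

$$\mathfrak g^\sharp=\bigoplus_{w}\ \bigoplus_{0\le j\le w}\mathfrak g^{(w)}e^j\ \oplus\ \langle1,e,e^2\rangle\ \oplus\ \langle D\rangle .$$

Here $[xe^j,ye^{j'}]=[x,y]e^{j+j'}$, the element $D$ acts as $\partial/\partial e$, and the other brackets vanish. A positive grading is obtained by giving $\mathfrak g^{(w)}e^j$ weight $2w-j$, giving $e^j$ weight $3-j$, and giving $D$ weight one.

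Define $J^\sharp(xe^j)=e^jJ(x)$, and send $1,e,e^2,D$ to the functions of the same name. The same formulas turn a quantization of $J$ into one of $J^\sharp$, to the same order.

**Lemma 4.1.** *Let $x\mapsto\hat x\in C^\infty(Z^\sharp)((T))[[\nu]]$ be a linear map on $\mathfrak g^\sharp$ which reduces to $J^\sharp$ modulo $\nu$. Suppose that*

$$\{\hat x,\hat y\}_*\equiv\widehat{[x,y]}+\gamma(x,y)\pmod{\nu^n},\qquad \gamma(x,y)\in\nu\,\mathbb K((T))[[\nu]].$$

*Then $J$ has a Laurent quantization modulo $\nu^n$.*

*Proof.* We work modulo $\nu^n$. By the Jacobi identity, $\gamma$ is a cocycle. For $x,y\in\mathfrak g$, the cocycle identities for $(D,xe,y)$ and $(D,x,e^2)$ give

$$\gamma(x,y)=\gamma(D,[x,y]e),\qquad \gamma(x,e)=0 .$$

So the elements $\hat x+\gamma(D,xe)$ satisfy the relations of $\mathfrak g$ and commute with $\hat e$. By Lemma 2.1 we may assume $\hat e=e$. These elements are then independent of $D$, and we restrict them to $e=0$. ∎

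### 4.2 Removing the dependence on the nilmanifold

Let $Z=Z^\sharp\times\mathbb R^2$, with new coordinates satisfying $\{v_1,v_2\}=1$, and put $\tau=v_1v_2$. Let $\mathfrak k=\mathfrak g^\sharp\oplus\langle x_0\rangle$, with $x_0$ central, and choose a homogeneous basis $x_1,\dots,x_d$ of $\mathfrak g^\sharp$. Define

$$H(x_0)=\tau,\qquad H(x)=\tau^{2w}J^\sharp(x)\quad\text{for } x\in\mathfrak g^\sharp\text{ of weight }w. \tag{4.1}$$

This is a rational polynomial moment map of the nilpotent Lie algebra $\mathfrak k$. Replacing $\tau^{2w}$ by the star power $\tau^{*2w}$ turns a quantization of $J^\sharp$ into one of $H$, to the same order.

We take for $X$ the product of any compact nilmanifold of $\mathfrak g^\sharp$ with a circle generated by $x_0$.

**Proposition 4.2.** *If (2.1) has a solution modulo $\nu^n$ for this $H$, then $J$ has a Laurent quantization modulo $\nu^n$.*

*Proof.* Replace the $A_i$ by their Taylor series at $v_1=v_2=0$. Then $A=\sum\theta^iA_i$ is an element of $\mathcal L[[\nu]]$, where

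$$\mathcal L={\textstyle\bigwedge}\,\mathfrak k^*\otimes C^\infty(X\times Z^\sharp)[[v_1,v_2]].$$

Equation (2.1) reads $dA+\frac12\{A,A\}_*\equiv\gamma$, with $d$ the de Rham differential of $X$. Put

$$\mathcal L_0={\textstyle\bigwedge}\,\mathfrak k^*\otimes C^\infty(Z^\sharp)[[\tau]]\subset\mathcal L,\qquad d_H=d+\sum_i\theta^i\wedge\{H_i,\cdot\}.$$

Then $d_H^2=0$, and $\mathcal L_0$ is a subcomplex. Moreover $\mathcal L_0[[\nu]]$ is closed under the Moyal bracket, because it is the commutant of $\tau$ among the invariant forms.

*The complex $(\mathcal L/\mathcal L_0,d_H)$ is acyclic.* Filter it by the degree in $(v_1,v_2)$. This filtration is complete. By (4.1), the terms of $d_H$ with $i\ne0$ raise the degree. So on the coefficient of $v_1^jv_2^l$ the associated graded differential is

$$d+(l-j)\,\theta^0\wedge .$$

If $l\ne j$, its anticommutator with contraction by $x_0$ is $\mathrm{Lie}_{x_0}+(l-j)$. This operator is invertible, because $x_0$ generates a circle action and $l-j$ is real and nonzero. So this part is acyclic.

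If $l=j$, we get the complex $\Omega(X)/\bigwedge\mathfrak k^*$ with smooth parameters in $Z^\sharp$. It is acyclic by Nomizu's theorem; Hodge theory on $X$ provides primitives which depend smoothly on the parameters. This proves the claim.

Suppose now that the coefficients of $A$ below order $r$ lie in $\mathcal L_0$, where $1\le r<n$. This holds for $r=1$. Let $A^{(r)}$ be the coefficient of $\nu^r$. The equation at order $r$ shows that $d_HA^{(r)}\in\mathcal L_0$. By acyclicity, $A^{(r)}-d_H\sigma\in\mathcal L_0$ for some $\sigma\in\mathcal L$ of form degree zero.

The gauge transformation $\exp(\nu^r\sigma)$ replaces $A^{(r)}$ by $A^{(r)}-d_H\sigma$. It changes neither the lower coefficients nor the central curvature $\gamma$. By induction we may assume that $A\in\mathcal L_0[[\nu]]$.

The substitution $T^j\mapsto\tau^{*j}$ is an algebra isomorphism

$$C^\infty(Z^\sharp)[[T]][[\nu]]\longrightarrow C^\infty(Z^\sharp)[[\tau]][[\nu]],$$

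where $T$ is central on the left. Indeed, it is well defined because $\tau^{*j}$ is homogeneous of degree $j$ in $(\tau,\nu)$, and it is bijective modulo $\nu$. Under this identification, put $\hat x=T^{-2w}A(x)$ for $x\in\mathfrak g^\sharp$ of weight $w$. These elements satisfy the hypotheses of Lemma 4.1. ∎

### 4.3 The main theorem

**Theorem 4.3.** *There is an algorithm which associates to every linear system $LU=h$ a rational nilpotent Lie algebra $\mathfrak k$ and a rational polynomial moment map $H$ of $\mathfrak k$ on a symplectic vector space, with the following property. For every $0\le N\le\infty$, the following statements are equivalent.*

1. *The system is solvable modulo $\lambda^N$.*
2. *The moment map $H$ is quantizable modulo $\nu^{2N+2}$.*
3. *The Poisson map $\phi_H$ is quantizable modulo $\nu^{2N+2}$.*
4. *The coisotropic submanifold $C_H$ is quantizable modulo $\nu^{2N+2}$.*

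*If the system has a solution which is polynomial at each order in $\lambda$, then $H$ has a quantization which is polynomial at each order in $\nu$.*

*Proof.* Take $H$ as in (4.1). Every step of its construction is a finite computation over $\mathbb Q$.

Statement 1 implies statement 2 by Theorem 3.1(1) and the formulas of §§4.1 and 4.2. These formulas preserve polynomiality, which gives the last assertion. Statement 2 implies statements 3 and 4 by Proposition 2.3.

Assume statement 3 or 4. Proposition 2.4 gives a solution of (2.1) modulo $\nu^{2N+1}$. Proposition 4.2 then gives a Laurent quantization of $J$ modulo $\nu^{2N+1}$, and Theorem 3.1(2) gives statement 1. ∎

The topology of the ambient manifold plays no role.

**Corollary 4.4.** *In statement 4 one may replace $C_H$ by a closed coisotropic submanifold of a standard symplectic vector space.*

*Proof.* Since $X$ is compact and parallelizable, it embeds in some $\mathbb R^m$ with a tubular neighbourhood $X\times\mathbb R^c$. So $T^*\mathbb R^m\times Z$ contains $M\times T^*\mathbb R^c$ as an open subset. The submanifold $C'=C_H\times T_0^*\mathbb R^c$ is closed and coisotropic in $T^*\mathbb R^m\times Z$. A differential representation on $C'$ only involves the star-product on this open subset.

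On the open subset, the Moyal product has Deligne class zero. It is therefore equivalent to the tensor product of the star-product used in Proposition 2.3 with a star-product on $T^*\mathbb R^c$ represented on $T_0^*\mathbb R^c$. So statement 2 implies that $C'$ is quantizable to the same order.

Conversely, a linear symplectomorphism takes $T_0^*\mathbb R^c$ to the zero section. The proof of Proposition 2.4 then applies with $X\times\mathbb R^c$ in place of $X$. Restricting the resulting connection to $X\times\{0\}$ gives a solution of (2.1), and we conclude as before. ∎

## 5. Examples

### 5.1 Obstructions of high order and undecidability

Let $\mathbb N=\{0,1,2,\dots\}$. For a polynomial $\Pi\in\mathbb Z[n_1,\dots,n_k]$ consider the equation

$$\big(1-\lambda(z_1+\dots+z_k)\big)\ \Pi(z_1\partial_1,\dots,z_k\partial_k)\,U=1. \tag{5.1}$$

**Lemma 5.1.** *Equation (5.1) is solvable modulo $\lambda^N$ if and only if $\Pi$ has no zero $n\in\mathbb N^k$ with $|n|=n_1+\dots+n_k<N$. In that case there is a solution which is polynomial at each order.*

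*Proof.* The equation is equivalent to

$$\Pi(z\partial)\,U=\sum_{n\in\mathbb N^k}\lambda^{|n|}\,\frac{|n|!}{n_1!\cdots n_k!}\,z^n .$$

The operator $\Pi(z\partial)$ multiplies the Taylor coefficient of $z^n$ at the origin by $\Pi(n)$. So a zero $n$ of $\Pi$ makes the equation at order $\lambda^{|n|}$ impossible. If there is no zero with $|n|<N$, divide each term with $|n|<N$ by $\Pi(n)$. ∎

When only the numerical coefficients of a system vary, the construction can be carried out with the same unknowns, the same space $\mathcal R$ and the same bound $\delta$. The dimensions of $\mathfrak k$ and $Z$ then stay fixed. Taking $\Pi(n)=n-N$ gives the following.

**Corollary 5.2.** *In a fixed dimension there exist, for every $N\in\mathbb N$, a polynomial moment map, a Poisson map between symplectic manifolds and a closed coisotropic submanifold which are quantizable modulo $\nu^{2N+2}$ but not modulo $\nu^{2N+4}$.*

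**Theorem 5.3.** *There is no algorithm which, given a rational nilpotent Lie algebra and a rational polynomial moment map $H$ on a symplectic vector space, decides whether $H$ is quantizable. The same holds for $\phi_H$ and for $C_H$. These statements remain true for certain fixed dimensions of the Lie algebra and the vector space. For $H$, they also remain true if the quantum corrections are required to be polynomial.*

*Moreover, the order of the first obstruction, when there is one, is not bounded by any computable function of the data.*

*Proof.* By the theorem of Davis, Putnam, Robinson and Matiyasevich [Mat], there is an integer polynomial $\Pi(a,n_1,\dots,n_k)$ such that

$$\Sigma=\{a\in\mathbb N:\ \Pi(a,n)=0\text{ for some }n\in\mathbb N^k\}$$

is not recursive. Let $H_a$ be the moment map attached to (5.1) for the polynomial $\Pi(a,\cdot)$. It is computable from $a$, and its dimensions do not depend on $a$.

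If $a\notin\Sigma$, then $H_a$ is quantizable with polynomial corrections, and $\phi_{H_a}$ and $C_{H_a}$ are quantizable. If $a\in\Sigma$, none of the three is quantizable, even with smooth corrections. So any of the algorithms in the statement would decide $\Sigma$.

By Lemma 5.1, a computable bound on the order of the first obstruction would give a computable bound on the least zero of $\Pi(a,\cdot)$. This too would decide $\Sigma$. ∎

### 5.2 An obstruction of infinite order

**Theorem 5.4.** *There exist a polynomial moment map on a symplectic vector space, a Poisson map between symplectic manifolds, and a closed coisotropic submanifold of a standard symplectic vector space, each of which is quantizable modulo every finite power of $\nu$ and is not quantizable.*

*Proof.* On $\mathbb R^3$, with coordinates $x,y,z$, consider the system

$$(\partial_x^2+\partial_y^2)\,U=0,\qquad \partial_zU=\lambda\,\partial_xU,\qquad (1-\lambda z)\,U-xV-yW=1$$

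in three unknowns $U,V,W$. For finite $N$, the polynomial

$$U=\operatorname{Re}\sum_{j<N}(x+\lambda z+iy)^j$$

solves the first two equations. On the line $x=y=0$ it satisfies $(1-\lambda z)U=1-(\lambda z)^N$. So there are polynomials $V,W$ which solve the third equation modulo $\lambda^N$.

Suppose there were an exact solution. The third equation gives $U(0,0,z)=\sum_j\lambda^jz^j$, and the second gives $\partial_z^jU=\lambda^j\partial_x^jU$. Hence $\partial_x^jU(0)=j!$ for all $j$.

Let $U_0$ be the coefficient of $\lambda^0$ in $U$. Then $U_0(x,y,0)$ is harmonic on the whole plane, so its restriction to the $x$-axis extends to an entire function. But the Taylor series of this restriction is $\sum_jx^j$, which has radius of convergence one. This is a contradiction.

Now apply Theorem 4.3 and Corollary 4.4. ∎

In this example every finite set of orders in the equation $\rho(f*g)=\rho(f)\rho(g)$ can be satisfied simultaneously. So even a complete knowledge of the total obstructions of [Bor, §4.5], at all finite orders, would not determine whether a coisotropic submanifold is quantizable.

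## 6. Open problems

1. Our Lie algebras are not abelian, and the proof uses this in an essential way. Is quantizability also undecidable for two commuting polynomials, as in [Bor, §7], or for the polynomial integrable systems of [GvS]?
2. Coisotropic submanifolds of codimension one are always quantizable [Bor, §4.2], while our examples have large codimension. Do Theorems 5.3 and 5.4 have analogues in codimension two?
3. Does a compact coisotropic submanifold with an obstruction of infinite order exist?
4. Can nonlinear systems of differential equations be encoded in the same way?

## References

[BFFLS] F. Bayen, M. Flato, C. Frønsdal, A. Lichnerowicz, D. Sternheimer: *Deformation theory and quantization I, II.* Ann. Physics **111** (1978), 61–151.

[BGKP] V. Baranovsky, V. Ginzburg, D. Kaledin, J. Pecharich: *Quantization of line bundles on Lagrangian subvarieties.* Selecta Math. **22** (2016), 1–25.

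[BH] V. Baranovsky, G. Huey: *Obstructions to deformation quantization of bundles.* arXiv:2607.12910.

[BNPW] M. Bordemann, N. Neumaier, M. Pflaum, S. Waldmann: *On representations of star product algebras over cotangent spaces on Hermitian line bundles.* J. Funct. Anal. **199** (2003), 1–47.

[BNW] M. Bordemann, N. Neumaier, S. Waldmann: *Homogeneous Fedosov star products on cotangent bundles I.* Comm. Math. Phys. **198** (1998), 363–396.

[Bor] M. Bordemann: *(Bi)modules, morphismes et réduction des star-produits: le cas symplectique, feuilletages et obstructions.* arXiv:math/0403334.

[CF] A. Cattaneo, G. Felder: *Relative formality theorem and quantisation of coisotropic submanifolds.* Adv. Math. **208** (2007), 521–548.

[Del] P. Deligne: *Déformations de l'algèbre des fonctions d'une variété symplectique: comparaison entre Fedosov et De Wilde, Lecomte.* Selecta Math. **1** (1995), 667–697.

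[DL] J. Denef, L. Lipshitz: *Power series solutions of algebraic differential equations.* Math. Ann. **267** (1984), 213–238.

[Fed] B. Fedosov: *Deformation Quantization and Index Theory.* Akademie Verlag, Berlin, 1996.

[GM] W. Goldman, J. Millson: *The deformation theory of representations of fundamental groups of compact Kähler manifolds.* Publ. Math. IHÉS **67** (1988), 43–96.

[GR] S. Gutt, J. Rawnsley: *Equivalence of star products on a symplectic manifold: an introduction to Deligne's Čech cohomology classes.* J. Geom. Phys. **29** (1999).

[Gro] H. J. Groenewold: *On the principles of elementary quantum mechanics.* Physica **12** (1946), 405–460.

[GvS] M. Garay, D. van Straten: *Classical and quantum integrability.* Mosc. Math. J. **10** (2010), 519–545.

[Kon] M. Kontsevich: *Deformation quantization of Poisson manifolds.* Lett. Math. Phys. **66** (2003), 157–216.

[Mal] A. I. Malcev: *On a class of homogeneous spaces.* Amer. Math. Soc. Translation **39** (1951).

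[Mat] Yu. Matiyasevich: *Hilbert's Tenth Problem.* MIT Press, 1993.

[Nom] K. Nomizu: *On the cohomology of compact homogeneous spaces of nilpotent Lie groups.* Ann. of Math. **59** (1954), 531–538.

[ST] G. Sharygin, D. Talalaev: *Deformation quantization of integrable systems.* J. Noncommut. Geom. **11** (2017), 741–756.

[Vak] R. Vakil: *Murphy's law in algebraic geometry: badly-behaved deformation spaces.* Invent. Math. **164** (2006), 569–590.

[Wil] T. Willwacher: *A counterexample to the quantizability of modules.* Lett. Math. Phys. **81** (2007), 265–280.

[Xu] P. Xu: *Fedosov $*$-products and quantum momentum maps.* Comm. Math. Phys. **197** (1998), 167–197.
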